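\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{fullpage}

\title{Entropy numbers of arbitrary diagonal operators\\ on Orlicz spaces and other sequence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
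We determine the entropy numbers $e_k(T_\alpha)$ of the diagonal operator generated by any non-increasing sequence $(\alpha_i)_{i=1}^\infty$ between any two $p$-normed Orlicz sequence spaces or, more generally, symmetric sequence spaces. The estimates hold for every $k$ and are sharp up to a factor $C^{1/p}$, where $C$ is an absolute constant. This removes both hypotheses from a theorem of Kaewtem and Netrusov, and gives the optimal growth in $1/p$ of the upper constant in that theorem. The proofs rest on a characterisation of $e_k(T_\alpha)$ which is valid for all spaces with unconditional bases. We also use it to prove that $e_k(T_\alpha^*)$ and $e_k(T_\alpha)$ agree up to an absolute factor for Banach spaces with $1$-unconditional bases. Thus the duality conjecture for entropy numbers, although false in general, holds for all diagonal operators.
\end{abstract}

\section{Introduction}

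Let $T:X\to Y$ be a bounded linear operator between real quasi-Banach spaces with closed unit balls $B_X$ and $B_Y$. For $k\in\N$, its {\it entropy number} $e_k(T)$ is the infimum of those $\ep>0$ for which $2^{k-1}$ translates of $\ep B_Y$ suffice to cover $T(B_X)$. The general theory, and the reduction of many problems about function spaces to problems about sequences, are described in \cite{CS,ET}.

The basic operator between sequence spaces is the {\it diagonal operator} $T_\alpha x=(\alpha_ix_i)_{i=1}^\infty$, where $\alpha_i\ge0$. Gordon, K\"onig and Sch\"utt \cite{GKS} found the order of $e_k(T_\alpha)$ for every non-increasing $\alpha$ when $X=Y$ has a $1$-unconditional basis. When $X\neq Y$, the sharp results known to us all restrict $\alpha$, even for Lebesgue sequence spaces. For these spaces K\"uhn \cite{Ku1,Ku2} worked under conditions of doubling type, and Allard and B\"olcskei \cite{AB} obtained precise asymptotics for regularly varying sequences. Fischer \cite{Fi} gave general upper bounds and proved them sharp under various decay conditions. For symmetric spaces, finite-dimensional identities were studied by Sch\"utt \cite{Sch} and by Edmunds and Netrusov \cite{EN1}, and more recently by Prochno, Sonnleitner and Vyb\'iral \cite{PSV}, who expressed the answer through best $s$-term approximation.

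The closest earlier result is due to Kaewtem and Netrusov \cite{KN} and extends one of Edmunds and Netrusov \cite{EN2}. Let $\ell_{M_1}$ and $\ell_{M_2}$ be $p$-normed Orlicz sequence spaces, let $\psi=\varphi_{M_2}/\varphi_{M_1}$ be the quotient of their fundamental functions, and let $\alpha$ be non-increasing. Put
\begin{equation}\label{Lambda}
\Lambda(m)=\max_{s\in\{1,\dots,m\}}\alpha_{m2^{s-1}}\,\psi(m/s),\qquad m\in\N .
\end{equation}
By Theorem 4.1 and Proposition 4.3 of \cite{KN}, {\it if $\alpha_1=\alpha_k$ and $\psi$ is non-increasing}, then $e_k(T_\alpha:\ell_{M_1}\to\ell_{M_2})$ and $\Lambda(k)$ agree up to a factor $(Cp^{-1}\log^2(24/p))^{1/p}$. The problem for general $\alpha$ is left open there, and so is the upper estimate for other symmetric spaces.

In this paper both hypotheses are removed. Set
\begin{equation}\label{V}
V(j)=\sup_{n\in\N}\ \psi(n)\,\bigl(2^{-j}\alpha_1\cdots\alpha_n\bigr)^{1/n},\qquad j\ge0 .
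\end{equation}
If $\psi$ is non-increasing, we show that for every non-increasing $\alpha$ and every $k\in\N$,
\begin{equation}\label{intro}
C^{-1/p}\min_{1\le m\le k}\{\Lambda(m)+V(k-m)\}\le e_k(T_\alpha)\le C^{1/p}\min_{1\le m\le k}\{\Lambda(m)+V(k-m)\},
\end{equation}
with an absolute constant $C$. For arbitrary $M_1$ and $M_2$ the same holds with $\Lambda$ replaced by another explicit quantity (Theorem \ref{thm-orlicz}). For arbitrary symmetric spaces it holds with $\Lambda$ replaced by an error of weighted sparse approximation (Theorem \ref{thm-sym}). In particular, the problem is settled for all pairs of Lebesgue sequence spaces (Corollary \ref{cor-lp}).

These results come from a principle which needs no symmetry (Theorem \ref{thm-gen}). Up to a change of scale, covering $T_\alpha(B_X)$ by translates of $B_Y$ is equivalent to covering it by diagonal dilates of $B_Y$, each counted with its determinant.

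The principle also applies to Pietsch's duality conjecture, which asks for absolute constants $a,b$ such that $e_{bk}(T^*)\le a\,e_k(T)$ for all operators between Banach spaces. Such an estimate holds if one of the spaces is a Hilbert space \cite{AMS} or, with constants depending on the space, if one of them is $K$-convex \cite{AMST}. The general conjecture was recently disproved \cite{OAI}. For diagonal operators between spaces with $1$-unconditional bases we prove it with $b=1$ (Theorem \ref{thm-dual}):
\[
2^{-21}e_k(T_\alpha)\le e_k(T_\alpha^*)\le 2^{21}e_k(T_\alpha).
\]

\section{Definitions and notations}

Throughout, $0<p\le1$, $\log=\log_2$, $\log0=-\infty$ and $\log_+=\max\{\log,0\}$. The letter $C$ denotes absolute constants, and $A\approx_pB$ means that $C^{-1/p}B\le A\le C^{1/p}B$. Products, powers, moduli and inequalities of sequences are taken coordinatewise. For $F\subseteq\N$ we write $\sharp F$, $F^c$ and $\chi_F$ for its cardinality, complement and characteristic function, and we put $P_nx=x\chi_{\{1,\dots,n\}}$. A $p$-norm is a quasi-norm which satisfies $\|x+y\|^p\le\|x\|^p+\|y\|^p$.

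\begin{defn}\label{def-lattice}
A {\it $p$-Banach sequence lattice} is a $p$-Banach space $X$ of real sequences which contains the finitely supported ones and is such that
\begin{enumerate}
\item[(i)] if $x\in X$ and $|u|\le|x|$, then $u\in X$ and $\|u\|_X\le\|x\|_X$;
\item[(ii)] $\|x\|_X=\lim_n\|P_nx\|_X$ for all $x\in X$.
\end{enumerate}
It is {\it symmetric} if all permutations of the coordinates act on it as isometries.
\end{defn}

Banach spaces with a $1$-unconditional basis are examples with $p=1$, and so is $\ell_\infty$. From now on $X$ and $Y$ are $p$-Banach sequence lattices, $\alpha\ge0$, and $T_\alpha:X\to Y$ is bounded. We denote by $N(\ep)$ the least number of closed balls of radius $\ep$ in $Y$ which cover $T_\alpha(B_X)$; it may be infinite.

Let $\D$ be the set of finitely supported sequences of non-negative integers. For $a\in\D$ put $\s a=\sum_ia_i$, so that $2^{\s a}$ is the determinant of multiplication by $2^a$.

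\begin{defn}
Let $\ep>0$. A finite set $\A\subset\D$ is an {\it $\ep$-family} for $T_\alpha$ if for every $x\in B_X$ there is $a\in\A$ with $\|2^{-a}\alpha x\|_Y\le\ep$. Its {\it weight} is $W(\A)=\sum_{a\in\A}2^{\s a}$. We denote by $\delta_k(T_\alpha)$ the infimum of those $\ep$ for which there is an $\ep$-family of weight at most $2^{k-1}$.
\end{defn}

By the {\it symmetric case} we mean that $X$ and $Y$ are symmetric and $\alpha$ is non-increasing. In this case we use the fundamental function $\varphi_X(n)=\|\chi_{\{1,\dots,n\}}\|_X$, put $\psi=\varphi_Y/\varphi_X$ and define $V$ by (\ref{V}). If $x_j^*$ is the $j$-th largest of $|x_1|,\dots,|x_r|$, then
\begin{equation}\label{fund}
x_j^*\le\|x\|_X/\varphi_X(j);\qquad\text{also}\qquad \varphi_X(n)\le\varphi_X(s)\le(2s/n)^{1/p}\varphi_X(n)\quad(n\le s).
\end{equation}
The same is true in $Y$. As $n^n/n!\le e^n$, it follows that
\begin{equation}\label{geom}
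|y_1\cdots y_n|^{1/n}\le(2e)^{1/p}\|y\|_Y/\varphi_Y(n),\qquad y\in Y.
\end{equation}
We set
\[
h_n(\ep)=\sum_{i=1}^n\log\frac{\alpha_i\psi(n)}{\ep},\qquad h_0(\ep)=0,\qquad h(\ep)=\sup_{n\ge0}h_n(\ep).
\]
Then $h\ge0$, and for $j\geq 0$ we have $V(j)\le\ep$ if and only if $h(\ep)\le j$.

\begin{defn}\label{def-sigma}
For real $m>0$ let $w_m(i)=1/p+\log(1+i/m)$, and let $\F_m$ be the finite family of all $F\subset\N$ with $\sum_{i\in F}w_m(i)\le m$. Let $\F_0=\{\emptyset\}$. We put
\[
\sigma(m)=\sup_{x\in B_X}\ \min_{F\in\F_m}\|\alpha x\chi_{F^c}\|_Y .
\]
\end{defn}

The families $\F_m$ increase with $m$, so $\sigma$ is non-increasing. Similar families, with weights constant on blocks, occur in \cite{EN2}.

Our conventions for Orlicz spaces are those of \cite{KN}. A function $M:[0,1]\to[0,1]$ will be called a {\it $p$-Orlicz function} if it is an increasing bijection and $M(t^{1/p})$ is convex. We set $M(t)=\infty$ for $t>1$. The space $\ell_M$ is the symmetric $p$-Banach sequence lattice with unit ball $\{x:\sum_iM(|x_i|)\le1\}$. Its fundamental function extends to real $t\ge1$ as $\varphi_M(t)=1/M^{-1}(1/t)$. By convexity,
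\begin{equation}\label{orl}
M(t/\lambda)\le\lambda^{-p}M(t)\quad\text{and}\quad\varphi_M(t)\le\varphi_M(\lambda t)\le\lambda^{1/p}\varphi_M(t)\qquad(\lambda\ge1).
\end{equation}

\section{Preliminary results}

We begin by passing from dilates to translates. The first lemma is the volume argument of \cite[Proposition 1.7]{GKS}.

\begin{lem}\label{lem-gks}
If $a\in\D$, then $2^aB_Y$ can be covered by $2^{\s a}$ balls of radius $6^{1/p}$.
\end{lem}

\begin{proof}
Let $r=2^{1/p}$ and $J=\{i:2^{a_i}\ge r\}$, and let $B$ consist of the elements of $B_Y$ supported in $J$. Suppose that $z^1,\dots,z^n\in2^aB$ have mutual distances greater than $4^{1/p}$. The sets $z^j+rB$ are then disjoint, and they lie in $2^aB+2^aB\subseteq r2^aB$. Comparing volumes in $\R^J$ gives $n\le2^{\s a}$; this is trivial if $J=\emptyset$. A maximal system of such points is a $4^{1/p}$-net of $2^aB$. It remains to note that $\|y\chi_{J^c}\|_Y\le2^{1/p}$ for $y\in2^aB_Y$.
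\end{proof}

Any $q$ points of $B_X$ can be served by the same member of a family, at the cost of a factor $q^{1/p}$. This gives a better bound than the weight.

\begin{lem}\label{lem-power}
If $\A$ is an $\ep$-family and $q\in\N$, then
\[
N\bigl((12q)^{1/p}\ep\bigr)\le\Bigl(\sum_{a\in\A}2^{q\s a}\Bigr)^{1/q}.
\]
\end{lem}

\begin{proof}
Let $Z\subseteq T_\alpha(B_X)$ be a finite set with mutual distances greater than $(12q)^{1/p}\ep$, and put $Z_a=Z\cap q^{1/p}\ep2^aB_Y$. A ball of radius $(6q)^{1/p}\ep$ contains at most one point of $Z$, so $\sharp Z_a\le2^{\s a}$ by Lemma \ref{lem-gks}. Let $\alpha x^1,\dots,\alpha x^q\in Z$ with $x^j\in B_X$. Since $q^{-1/p}\sum_j|x^j|\in B_X$, these $q$ points lie in a single $Z_a$ with $a\in\A$. Hence $(\sharp Z)^q\le\sum_a(\sharp Z_a)^q\le\sum_a2^{q\s a}$. Now take $Z$ maximal.
\end{proof}

The opposite passage depends on the next lemma. Its proof is an induction on the dimension in the manner of Talagrand's inequalities for control by several points \cite{Ta}. Let $S=[-1,-\frac12]\cup[\frac12,1]$, which has Lebesgue measure $1$, and let
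\[
\kappa(t_1,t_2,t_3)=\min\bigl\{1,\,3\max_{j,l}|t_j-t_l|\bigr\}.
\]

\begin{lem}\label{lem-three}
Let $K_1,K_2,K_3\subseteq S^n$ be non-empty compact sets. Then there are $u^j\in K_j$ such that
\[
\prod_{i=1}^n\kappa(u_i^1,u_i^2,u_i^3)^3\ge\operatorname{vol}(K_1)\operatorname{vol}(K_2)\operatorname{vol}(K_3).
\]
\end{lem}

\begin{proof}
Let $f_1,f_2,f_3:S\to[0,\infty)$ be upper semicontinuous, each with integral $1$. We claim that
\begin{equation}\label{onedim}
\kappa(t_1,t_2,t_3)^3f_1(t_1)f_2(t_2)f_3(t_3)\ge1\quad\text{for some }t_1,t_2,t_3\in S.
\end{equation}
We may assume that $m=\max f_3$ is the least of the three maxima; clearly $m\ge1$. Let $t_1$ and $t_2$ maximise $f_1$ and $f_2$. If (\ref{onedim}) fails, then $\min\{1,3|t-t_1|\}^3f_3(t)<m^{-2}$ for all $t\in S$. Hence $f_3(t)\le m^{-2}+\rho(3|t-t_1|)$, where
\[
\rho(\tau)=\min\{m,m^{-2}\tau^{-3}\}-m^{-2}\ge0\quad(0\le\tau\le1),\qquad\rho(\tau)=0\quad(\tau>1).
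\]
This inequality is strict on the component of $S$ which does not contain $t_1$. Splitting at $\tau=1/m$, we find that $\int_0^1\rho=\frac32(1-m^{-2})$. Therefore $1=\int_Sf_3<m^{-2}+\frac23\int_0^1\rho=1$. This contradiction proves (\ref{onedim}).

We now argue by induction on $n$, starting from the trivial case $n=0$, where a point has volume $1$. We may assume that the three volumes are positive. Let $K_j(t)\subseteq S^{n-1}$ be the section of $K_j$ on which the last coordinate equals $t$. By compactness, $f_j(t)=\operatorname{vol}(K_j(t))/\operatorname{vol}(K_j)$ is upper semicontinuous. Choose $t_1,t_2,t_3$ by (\ref{onedim}), and apply the induction hypothesis to the non-empty sets $K_j(t_j)$.
\end{proof}

\begin{prop}\label{prop-family}
If $N(\ep)<\infty$, then there is a $40^{1/p}\ep$-family of weight at most $N(\ep)$.
\end{prop}

\begin{proof}
For $y\in Y$ let $S(y)=\{uy:u\in S^\N\}$. First we show that if $S(y)$ is covered by $L$ balls of radius $\ep$, then there is $a\in\D$ with
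\begin{equation}\label{box}
2^{\s a}\le L\quad\text{and}\quad\|2^{-a}y\|_Y\le18^{1/p}\ep .
\end{equation}
Fix $n$. For one of the centres $z$, the compact set $\{u\in S^n:\|P_n(uy-z)\|_Y\le\ep\}$ has volume at least $1/L$. By Lemma \ref{lem-three} it contains $u^1,u^2,u^3$ for which the numbers $\kappa_i=\kappa(u_i^1,u_i^2,u_i^3)$ satisfy $\kappa_1\cdots\kappa_n\ge1/L$. Put $a_i^{(n)}=\lfloor\log(1/\kappa_i)\rfloor$ for $i\le n$ and $a_i^{(n)}=0$ for $i>n$. Then $\s{a^{(n)}}\le\log L$, and
\[
2^{-a_i^{(n)}}|y_i|\le2\kappa_i|y_i|\le6\sum_{j=1}^3|u_i^jy_i-z_i|\qquad(i\le n).
\]
Thus $\|P_n2^{-a^{(n)}}y\|_Y\le18^{1/p}\ep$. Along a subsequence, each coordinate of $a^{(n)}$ is eventually constant. By Definition \ref{def-lattice}(ii), the limit $a$ satisfies (\ref{box}).

Next, fix a covering of $T_\alpha(B_X)$ by $N(\ep)$ balls of radius $\ep$. Note that $S(y)\subseteq T_\alpha(B_X)$ whenever $y\in T_\alpha(B_X)$. Choose $y^1,\dots,y^r\in T_\alpha(B_X)$, with $r$ as large as possible, so that no ball of the covering meets two of the sets $S(y^j)$. If $L_j$ balls meet $S(y^j)$, then $\sum_jL_j\le N(\ep)$. Let $a^j$ be given by (\ref{box}) for $y^j$ and $L_j$. The set $\{a^1,\dots,a^r\}$ has weight at most $N(\ep)$.

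Let $y\in T_\alpha(B_X)$. By maximality there are $j$ and $u,v\in S^\N$ with $\|uy-vy^j\|_Y\le2^{1/p}\ep$. Since $|y|\le2|y^j|+2|uy-vy^j|$, we obtain $\|2^{-a^j}y\|_Y^p\le2^p(18+2)\ep^p\le40\ep^p$.
\end{proof}

The following counting lemma is needed only for duality. We use the standard properties of the Shannon entropy $H$ (see \cite[Chapter 2]{CT}): the chain rule, and the inequality $H(\xi)\le-\E\log Q(\xi)$, valid for any $Q\ge0$ with $\sum_tQ(t)\le1$.

\begin{lem}\label{lem-count}
Let $\A,\B\subset\D$ be finite and non-empty. Suppose that for each $a\in\A$ there is a probability distribution $\lambda_a$ on $\B$ such that
\[
\sum_{b\in\B}\lambda_a(b)2^{-b_i}\le2^{-10-a_i}\quad\text{whenever }a_i>0 .
\]
Then $\sum_{a\in\A}4^{\s a}\le W(\B)^2$.
\end{lem}

\begin{proof}
Let $Z=\sum_{a\in\A}4^{\s a}$. Choose $a\in\A$ at random with probability $4^{\s a}/Z$, and then choose $b$ according to $\lambda_a$. We have
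\[
\tfrac12\log Z=\tfrac12H(a)+\E\s a,\qquad H(b)+\E\s b\le\log W(\B),\qquad H(a)\le H(b)+H(a\mid b).
\]
It is therefore enough to prove that
\begin{equation}\label{cond}
H(a\mid b)\le\tfrac12H(a)+\E\s b-\E\s a .
\end{equation}
Only finitely many coordinates are involved. Let $R_i(t)=\PP(a_i=t\mid a_1,\dots,a_{i-1})$ and $I_i=-\log R_i(a_i)\geq 0$, so that $H(a)=\sum_i\E I_i$. For integers $t\ge0$ put
\[
Q_i(t)=R_i(t)\quad\text{if }b_i\le5,\qquad Q_i(t)=2^{-3-|t-b_i|/2}\quad\text{if }b_i\ge6 .
\]
Then $\sum_tQ_i(t)\le1$, and $Q_i$ is determined by $b,a_1,\dots,a_{i-1}$. Hence $H(a\mid b)\le-\sum_i\E\log Q_i(a_i)$. Moreover,
\[
-\log Q_i(a_i)\le I_i\mathbf 1_{\{a_i>0,\,b_i\le5\}}+I_i\mathbf 1_{\{a_i=0\}}+\bigl(3+\tfrac12|a_i-b_i|\bigr)\mathbf 1_{\{b_i\ge6\}} .
\]
We estimate the expectations of these three terms.

If $a_i>0$, then $\PP(b_i\le5\mid a)\le2^5\,\E(2^{-b_i}\mid a)\le\frac12$. As $I_i$ is a function of $a$, the first expectation is at most $\frac12\E I_i$.

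The second equals $\E(-R_i(0)\log R_i(0))$. Since $-t\log t\le\frac32(1-t)$ on $[0,1]$, it is at most $\frac32\PP(a_i>0)$.

For the third, put $d=b_i-a_i$. If $a_i=0$, the term is at most $d$. If $a_i>0$, then $\E(2^{-d}\mid a)\le2^{-10}$, and so $\E(d\mid a)\ge10$ by Jensen's inequality. As $|d|/2\le d/2+2^{-d}$, we have in this case
\[
\E\bigl(3+\tfrac12|d|\bigm| a\bigr)\le3+\tfrac12\E(d\mid a)+2^{-10}\le\E(d\mid a)-\tfrac32 .
\]
Thus the third expectation is at most $\E(b_i-a_i)-\frac32\PP(a_i>0)$.

Adding the three bounds and summing over $i$ gives (\ref{cond}).
\end{proof}

In the symmetric case, the next two propositions split $\log N(\ep)$ into the volume term $h$ and a term governed by $\sigma$. It is essential that $h$ has coefficient $1$ in both.

\begin{prop}\label{prop-upper}
In the symmetric case, let $q\ge3$ be an integer, and let $m,\ep>0$ be such that $\sigma(m)\le\ep$. Then
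\[
\log N\bigl((60q^3)^{1/p}\ep\bigr)\le h(\ep)+11m/q .
\]
\end{prop}

\begin{proof}
Given $x\in B_X$, choose $F\in\F_m$ with $\|\alpha x\chi_{F^c}\|_Y\le\ep$, and let $s=\sharp F$; then $s\le pm$. Define $b,c\in\D$, vanishing off $F$, by
\[
b_i=\Bigl\lfloor\log_+\frac{\alpha_i\psi(s)}{q^{1/p}\ep}\Bigr\rfloor,\qquad
c_i=\Bigl\lfloor\log_+\frac{|x_i|\varphi_X(s)}{q^{1/p}}\Bigr\rfloor\qquad(i\in F),
\]
and put $a=b+c$. For $i\in F$ we have $2^{-a_i}\alpha_i|x_i|\le4q^{2/p}\ep/\varphi_Y(s)$. Hence $\|2^{-a}\alpha x\|_Y\le(5q^2)^{1/p}\ep$.

If $b$ has exactly $n\ge1$ non-zero coordinates, then the monotonicity of $\alpha$ and (\ref{fund}) give
\[
\s b\le\sum_{i=1}^n\log\frac{\alpha_i\psi(s)}{q^{1/p}\ep}\le h_n(\ep)+\frac np\log\frac{2s}{qn}\le h(\ep)+\frac{2m}q .
\]
If $c$ has exactly $n\ge1$ non-zero coordinates, then (\ref{fund}) gives
\[
\s c\le\frac1p\sum_{j=1}^n\log\frac{2s}{qj}=\frac1p\log\frac{(2s/q)^n}{n!}\le\frac{2s\log e}{pq}\le\frac{3m}q\le m .
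\]
The resulting bounds also hold when $b=0$ or $c=0$. So $\s a\le h(\ep)+5m/q$.

It remains to count the sequences $a$ which arise. The set $F$ determines $b$, and it leaves at most $\binom{s+\lfloor m\rfloor}{s}\le2^{2m}$ possibilities for $c$. Moreover,
\[
\sharp\F_m\le4^m\sum_{F\in\F_m}\prod_{i\in F}(1+i/m)^{-2}\le4^m\exp\Bigl(\sum_{i=1}^\infty(1+i/m)^{-2}\Bigr)\le(4e)^m\le2^{4m}.
\]
We have thus constructed a $(5q^2)^{1/p}\ep$-family with at most $2^{6m}$ members. Lemma \ref{lem-power} completes the proof.
\end{proof}

\begin{prop}\label{prop-lower}
In the symmetric case, let $q\in\N$, $N(\ep)<\infty$ and $\eta=2^{(q+9)/p}\ep$. Then the number $t=\log N(\ep)-h(\eta)$ is non-negative, and $\sigma(4t/q)\le(q+1)^{1/p}\eta$.
\end{prop}

\begin{proof}
First we separate the volume term. Let $\A$ be the family from Proposition \ref{prop-family}. Put $v_0=0$ and $v_n=\chi_{\{1,\dots,n\}}/\varphi_X(n)$ for $n\in\N$, and let
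\[
\A_n=\{a\in\A:\|2^{-a}\alpha v_n\|_Y\le80^{1/p}\ep\}.
\]
Since $2^{-1/p}(|x|+v_n)\in B_X$ for all $x\in B_X$, the set $\A_n$ is an $80^{1/p}\ep$-family; in particular it is non-empty. By (\ref{geom}) and the inequality $160e<2^9$, every $a\in\A_n$ satisfies $\sum_{i\le n}a_i\ge h_n(2^{9/p}\ep)=h_n(\eta)+nq/p$. Consequently
\begin{equation}\label{tail}
1\le\sum_{a\in\A_n}2^{\sum_{i>n}a_i}\le N(\ep)\,2^{-h_n(\eta)-nq/p}.
\end{equation}
Thus $h_n(\eta)\le\log N(\ep)-nq/p$ for all $n$. Hence $t\ge0$, and we can fix $n\ge0$ with $h_n(\eta)=h(\eta)$. The right-hand side of (\ref{tail}) is then $2^{t-nq/p}$.

Let $s=t/q$, and let $\G$ consist of the sets $\{1,\dots,n\}\cup\{i>n:a_i>q/p\}$ with $a\in\A_n$. By (\ref{tail}), and because $2^{q/p}80^{1/p}\ep\le\eta$,
\begin{enumerate}
\item[(a)] $\sharp\G\le2^{qs}$, and $\sharp F\le ps$ for all $F\in\G$;
\item[(b)] for every $x\in B_X$ there is $F\in\G$ with $\|\alpha x\chi_{F^c}\|_Y\le\eta$.
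\end{enumerate}
If $s=0$, then $\G=\{\emptyset\}$ and the proof is finished. So let $s>0$.

Next we use symmetry to replace $\G$ by $\F_{4s}$. Fix $x\in B_X$, and let $G=\{i_1<\dots<i_r\}$ be a set given by (b). Define a random injection $\pi:G\to\N$ by choosing successively $\pi(i_j)$ uniformly from $\{1,\dots,i_j\}\setminus\{\pi(i_1),\dots,\pi(i_{j-1})\}$. For $F\in\G$, the probability that $\pi(i_j)\in F$, given the earlier choices, is at most
\[
\min\Bigl\{1,\frac{\sharp F}{i_j-j+1}\Bigr\}\le\frac{\sharp F+j-1}{i_j}\le\frac{2s}{i_j}.
\]
Therefore the random variable
\[
\xi(\pi,F)=\prod_{i\in G,\ \pi(i)\in F}(1+i/s)
\]
has expectation at most $3^r\le3^s$. For independent copies $\pi_1,\dots,\pi_q$ of $\pi$ we get
\[
\E\sum_{F\in\G}\prod_{l=1}^q\xi(\pi_l,F)\le6^{qs}.
\]
So we can fix $\pi_1,\dots,\pi_q$ such that for each $F\in\G$ there is $l$ with $\xi(\pi_l,F)\le6^s$.

Let $x^l\in B_X$ have the entry $|x_i|$ in position $\pi_l(i)$ for $i\in G$, and zeros elsewhere. Apply (b) to $q^{-1/p}\sum_lx^l\in B_X$ to obtain a set $F$. Choose $l$ with $\xi(\pi_l,F)\le6^s$, and put $E=\{i\in G:\pi_l(i)\in F\}$. Then $E\in\F_{4s}$, because
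\[
\sum_{i\in E}w_{4s}(i)\le\sharp G/p+\log\xi(\pi_l,F)\le s+s\log6\le4s .
\]
Finally, $\alpha_{\pi_l(i)}\ge\alpha_i$ and $Y$ is symmetric, so $\|\alpha x\chi_{G\setminus E}\|_Y\le\|\alpha x^l\chi_{F^c}\|_Y\le q^{1/p}\eta$. Together with the choice of $G$, this gives $\|\alpha x\chi_{E^c}\|_Y\le(q+1)^{1/p}\eta$.
\end{proof}

\section{Main results and some consequences}

The first two theorems assume neither symmetry of the spaces nor monotonicity of $\alpha$.

\begin{thm}\label{thm-gen}
Let $T_\alpha:X\to Y$ be a bounded diagonal operator between $p$-Banach sequence lattices. Then, for every $k\in\N$,
\[
40^{-1/p}\delta_k(T_\alpha)\le e_k(T_\alpha)\le6^{1/p}\delta_k(T_\alpha).
\]
\end{thm}

\begin{proof}
The lower estimate follows from Proposition \ref{prop-family}. If $\A$ is an $\ep$-family, then $T_\alpha(B_X)\subseteq\bigcup_{a\in\A}\ep2^aB_Y$, and so $N(6^{1/p}\ep)\le W(\A)$ by Lemma \ref{lem-gks}.
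\end{proof}

When $p=1$, let $X'$ be the K\"othe dual of $X$, that is, the Banach sequence lattice of all $y$ with $\|y\|_{X'}=\sup_{x\in B_X}\sum_i|x_iy_i|<\infty$. Finite-dimensional duality and Definition \ref{def-lattice}(ii) show that
\begin{equation}\label{norming}
\|x\|_X=\sup_{y\in B_{X'}}\sum_i|x_iy_i|,\qquad x\in X.
\end{equation}
We write $T_\alpha':Y'\to X'$ for multiplication by $\alpha$. If the unit vectors are bases of $X$ and $Y$, then $T_\alpha'$ is the adjoint $T_\alpha^*$.

\begin{thm}\label{thm-dual}
Let $T_\alpha:X\to Y$ be a bounded diagonal operator between Banach sequence lattices. If $N(\ep)<\infty$, then $T_\alpha'(B_{Y'})$ can be covered by $N(\ep)$ balls of radius $2^{21}\ep$ in $X'$. The same holds with the roles of $T_\alpha$ and $T_\alpha'$ interchanged. In particular,
\[
2^{-21}e_k(T_\alpha)\le e_k(T_\alpha')\le2^{21}e_k(T_\alpha)\qquad(k\in\N).
\]
\end{thm}

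\begin{proof}
Proposition \ref{prop-family} gives a finite set $\B\subset\D$ with $W(\B)\le N(\ep)$ and
\begin{equation}\label{weak}
\min_{b\in\B}\sum_i2^{-b_i}\alpha_i|x_iy_i|\le40\ep\qquad(x\in B_X,\ y\in B_{Y'}).
\end{equation}
Fix $y\in B_{Y'}$. The vectors $\bigl(\sum_i2^{-b_i}\alpha_ix_i|y_i|\bigr)_{b\in\B}$, where $0\le x\in B_X$, form a convex subset of $\R^\B$. By (\ref{weak}) it does not meet $(40\ep,\infty)^\B$. Separating these two sets, we obtain a probability distribution $\lambda$ on $\B$ such that the sequence $\theta=\sum_b\lambda(b)2^{-b}$ satisfies
\[
\sum_i\theta_i\alpha_i|x_iy_i|\le40\ep\quad\text{for all }x\in B_X .
\]
That is, $\|\theta\alpha y\|_{X'}\le40\ep$. Put $a_i=\max\{0,\lfloor\log(1/\theta_i)\rfloor-10\}$. Then $2^{-a}\le2^{11}\theta$, and $\theta_i\le2^{-10-a_i}$ whenever $a_i>0$.

Since $a_i\le\max_{b\in\B}b_i$, the sequences $a$ obtained as $y$ varies form a finite set $\A\subset\D$. It is a $40\cdot2^{11}\ep$-family for $T_\alpha'$, and $\sum_{a\in\A}4^{\s a}\le N(\ep)^2$ by Lemma \ref{lem-count}. Lemma \ref{lem-power}, applied to $T'_\alpha$ with $q=2$, gives a covering by $N(\ep)$ balls of radius $24\cdot40\cdot2^{11}\ep<2^{21}\ep$.

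In the other direction, a covering of $T'_\alpha(B_{Y'})$ leads again to (\ref{weak}). We then fix $x$ instead of $y$ and use (\ref{norming}) for the space $Y$.
\end{proof}

For symmetric spaces the infimum over families in Theorem \ref{thm-gen} can be eliminated. In the minima below, $m$ is an integer.

\begin{thm}\label{thm-sym}
Let $X,Y$ be symmetric $p$-Banach sequence lattices, let $\alpha$ be non-increasing and let $T_\alpha:X\to Y$ be bounded. For $\gamma>0$ and $k\in\N$ put
\[
\Phi_\gamma(k)=\min_{1\le m\le k}\{\sigma(\gamma m)+V(k-m)\}.
\]
Then $c(\gamma)^{-1/p}\Phi_\gamma(k)\le e_k(T_\alpha)\le c(\gamma)^{1/p}\Phi_\gamma(k)$, where $c(\gamma)$ depends only on $\gamma$. In particular, $e_k(T_\alpha)\approx_p\Phi_1(k)$.
\end{thm}

\begin{proof}
For the lower estimate, let $\ep>e_k(T_\alpha)$ and $q=\lceil4/\gamma\rceil$, and take $\eta$ and $t$ from Proposition \ref{prop-lower}. Then $0\le t\le k-1-h(\eta)$. The integer $m=\lfloor t\rfloor+1$ satisfies $1\le m\le k$, $h(\eta)\le k-m$ and $\gamma m\ge4t/q$. Hence $V(k-m)\le\eta$ and $\sigma(\gamma m)\le(q+1)^{1/p}\eta$, as required.

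For the upper estimate, let $\ep>\sigma(\gamma m)+V(k-m)$, where $1\le m\le k$, and let $q=\max\{3,\lceil22\gamma\rceil\}$. We have $h(\ep)\le k-m$ and $h_n(2\ep)=h_n(\ep)-n$, so $h(2\ep)\le\max\{0,k-m-1\}$. By Proposition \ref{prop-upper},
\[
\log N\bigl(2(60q^3)^{1/p}\ep\bigr)\le\max\{0,k-m-1\}+m/2 .
\]
If $k\ge2$, the right-hand side is at most $k-1$. If $k=1$, it equals $1/2$, which forces the covering number to be $1$. In both cases $e_k(T_\alpha)\le2(60q^3)^{1/p}\ep$.
\end{proof}

We now take $X=\ell_{M_1}$ and $Y=\ell_{M_2}$. Recall $\Lambda$ and $V$ from (\ref{Lambda}) and (\ref{V}), and $w_m$ from Definition \ref{def-sigma}. For $m\in\N$ define the following Luxemburg-type functional of $\alpha$:
\[
\Omega(m)=\inf\Bigl\{\ep>0:\ \sum_{i=1}^\infty\ \sup_{0\le t\le1}\Bigl[\min\Bigl\{M_2\Bigl(\frac{\alpha_it}\ep\Bigr),\frac{w_m(i)}m\Bigr\}-M_1(t)\Bigr]\le1\Bigr\}.
\]
Each term of this series is non-negative and non-increasing in $\ep$.

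\begin{thm}\label{thm-orlicz}
Let $M_1,M_2$ be any $p$-Orlicz functions, and let $\alpha$ be any non-increasing sequence of non-negative numbers for which $T_\alpha:\ell_{M_1}\to\ell_{M_2}$ is bounded. Then, for every $k\in\N$,
\begin{equation}\label{main1}
e_k(T_\alpha)\approx_p\min_{1\le m\le k}\{\Omega(m)+V(k-m)\}.
\end{equation}
If $\psi=\varphi_{M_2}/\varphi_{M_1}$ is non-increasing on $[1,\infty)$, then also
\begin{equation}\label{main2}
e_k(T_\alpha)\approx_p\min_{1\le m\le k}\{\Lambda(m)+V(k-m)\}.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{thm-sym} with $\gamma=2$ and $\gamma=\frac12$, (\ref{main1}) will follow from
\begin{equation}\label{omega}
2^{-1/p}\sigma(2m)\le\Omega(m)\le4^{1/p}\sigma(m/2).
\end{equation}
Let $\ep>\Omega(m)$ and $x\in B_X$. Then
\[
\sum_i\min\{M_2(\alpha_i|x_i|/\ep),w_m(i)/m\}\le1+\sum_iM_1(|x_i|)\le2 .
\]
The set $F=\{i:M_2(\alpha_i|x_i|/\ep)>w_m(i)/m\}$ thus satisfies $\sum_{i\in F}w_m(i)\le2m$, so $F\in\F_{2m}$. Also $\sum_{i\notin F}M_2(\alpha_i|x_i|/\ep)\le2$, and so $\|\alpha x\chi_{F^c}\|_Y\le2^{1/p}\ep$ by (\ref{orl}). This proves the first inequality in (\ref{omega}).

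Now let $0<\ep<\Omega(m)$. There are a finite set $J$ and numbers $x_i\in[0,1]$, $i\in J$, such that
\[
g_i:=\min\{M_2(\alpha_ix_i/\ep),w_m(i)/m\}\ge M_1(x_i)\quad(i\in J),\qquad\sum_{i\in J}g_i>1 .
\]
Take $J$ minimal with these properties, and put $x_i=0$ off $J$. After one element of $J$ is removed, the sum of the $g_i$ is at most $1$. Hence $\sum_iM_1(x_i)\le2$ and $\|x\|_X\le2^{1/p}$. For $F\in\F_{m/2}$ we have $\sum_{i\in F}w_m(i)/m\le\frac12$, and therefore
\[
\sum_{i\notin F}M_2(\alpha_ix_i/\ep)\ge\sum_{i\in J\setminus F}g_i>\tfrac12 .
\]
By (\ref{orl}), $\|\alpha x\chi_{F^c}\|_Y\ge2^{-1/p}\ep$. Thus $\sigma(m/2)\ge4^{-1/p}\ep$, and (\ref{omega}) is proved.

The lower estimate in (\ref{main2}) follows in the same way from
\begin{equation}\label{lamsig}
\Lambda(m)\le4^{1/p}\sigma(m/2).
\end{equation}
To see this, fix $s\in\{1,\dots,m\}$, and put $n=\lceil m/s\rceil$ and $L=m2^{s-1}$. Let $J=\{L-n+1,\dots,L\}$ and $x=\chi_J/\varphi_{M_1}(n)\in B_X$. As $w_{m/2}(i)\ge w_m(i)\ge s$ on $J$, a set $F\in\F_{m/2}$ contains at most $n/2$ points of $J$. So, by (\ref{orl}),
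\[
\|\alpha x\chi_{F^c}\|_Y\ge\alpha_L\frac{\varphi_{M_2}(\lceil n/2\rceil)}{\varphi_{M_1}(n)}\ge4^{-1/p}\alpha_L\psi(m/s),
\]
which gives (\ref{lamsig}).

It remains to prove the upper estimate in (\ref{main2}). Let $\ep>\Lambda(m)+V(k-m)$ and $\eta=4^{1/p}\ep$. The sequence $\alpha_n\psi(n)$ is non-increasing and $\alpha_m\psi(m)<\ep$. Hence there is an integer $r\ge0$ such that $\alpha_n\psi(n)>\eta$ exactly when $n\le r$. Put $m'=\lfloor m+r/p\rfloor$. We shall show that
\begin{equation}\label{goal}
m'\le k,\qquad V(k-m')\le\eta,\qquad\sigma(6m')\le\eta .
\end{equation}
Theorem \ref{thm-sym} with $\gamma=6$ then completes the proof.

For $n\ge r$ we have $h_n(\eta)=h_n(\ep)-2n/p\le h(\ep)-2r/p$. All terms in the sum $h_r(\eta)$ are positive. So $h_0(\eta)\le h_r(\eta)$ and, by (\ref{orl}), for $1\le n<r$,
\[
h_n(\eta)\le\sum_{i=1}^n\log\frac{\alpha_i\psi(r)}\eta+\frac np\log\frac rn\le h_r(\eta)+\frac rp .
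\]
Altogether $0\le h(\eta)\le h(\ep)-r/p\le k-m'$. This gives the first two claims in (\ref{goal}).

For the third we use the thresholding argument of \cite{EN2,KN}. Let $x\in B_X$. On the support of $x$ write $|x_i|=1/\varphi_{M_1}(t_i)$, so that $t_i\ge1$ and $\sum_i1/t_i\le1$. Let $F$ be the set of those $i$ in the support for which $\alpha_i\psi(t_i)>\eta$. For the other $i$ in the support, $\alpha_i|x_i|/\eta\le1/\varphi_{M_2}(t_i)$, that is, $M_2(\alpha_i|x_i|/\eta)\le1/t_i$. Hence
\begin{equation}\label{thresh}
\|\alpha x\chi_{F^c}\|_Y\le\eta .
\end{equation}
If $i\in F$ and $i>r$, then $\alpha_i\psi(r+1)\le\eta<\alpha_i\psi(t_i)$, so $t_i<r+1$. There are thus at most $r$ such indices, and $\sharp F\le2r$.

If $i\in F$ and $i\ge m$, let $s=\lfloor\log(2i/m)\rfloor$ and $s'=\min\{s,m\}$. As $i\ge m2^{s'-1}$, we have $\alpha_i\psi(m/s')\le\Lambda(m)<\alpha_i\psi(t_i)$. Hence $1\le t_i<m/s'$. This forces $s'=s$, and so
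\[
\log(1+i/m)\le s+1\le2s\le2m/t_i .
\]
For $i<m$ we have $\log(1+i/m)\le1$. Therefore
\[
\sum_{i\in F}w_{6m'}(i)\le\sum_{i\in F}w_m(i)\le2r/p+3m\le6m' .
\]
Thus $F\in\F_{6m'}$, and (\ref{goal}) is proved.
\end{proof}

Next we recover the main theorem of \cite{KN}, with better constants.

\begin{cor}\label{cor-flat}
In Theorem \ref{thm-orlicz}, let $\psi$ be non-increasing and $\alpha_1=\alpha_k$. Then
\[
C^{-1/p}\Lambda(k)\le e_k(T_\alpha)\le(C/p)^{1/p}\Lambda(k).
\]
Apart from the value of $C$, the factor $(C/p)^{1/p}$ cannot be reduced.
\end{cor}

\begin{proof}
By (\ref{lamsig}), $\Lambda(k)\le4^{1/p}\sigma(k/2)\le4^{1/p}\Phi_{1/2}(k)$, which gives the lower estimate.

For $k=1$ the upper estimate follows from (\ref{main2}), since $V(0)=\Lambda(1)=\alpha_1$. For $k\ge2$ take $m=\lceil k/2\rceil$ in (\ref{main2}). By (\ref{orl}), $\alpha_m\psi(m)\le2^{1/p}\alpha_k\psi(k)$ and
\[
\alpha_{m2^{s-1}}\psi(m/s)\le4^{1/p}\alpha_{k2^{s-2}}\psi(k/(s-1))\qquad(2\le s\le m).
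\]
So $\Lambda(m)\le4^{1/p}\Lambda(k)$. Also $k-m\ge k/3$ and $\psi(n)\le\max\{1,k/n\}^{1/p}\psi(k)$, whence
\[
V(k-m)\le\alpha_k\psi(k)\max\Bigl\{1,\ \sup_{t\ge1}t^{1/p}2^{-t/3}\Bigr\}\le(2/p)^{1/p}\Lambda(k).
\]

For the last assertion take $M_1(t)=t^p$, $M_2(t)=t$, $k=\lceil1/p\rceil$ and $\alpha=\chi_{\{1,\dots,k\}}$. Then $\Lambda(k)=k^{1-1/p}\le(2p)^{1/p}$, whereas $V(k-m)\ge2^{-k}\ge4^{-1/p}$ for $1\le m\le k$. Now apply (\ref{main2}).
\end{proof}

Together with the case of equal exponents, treated in \cite{GKS} (see also \cite{Fi}), the next result covers all pairs of Lebesgue sequence spaces.

\begin{cor}\label{cor-lp}
Let $0<u,v\le\infty$, $p=\min\{1,u,v\}$ and $k\in\N$, and let $\alpha\neq0$ be non-negative and non-increasing.
\begin{enumerate}
\item[\textnormal{(i)}] If $u<v$, then \textnormal{(\ref{main2})} holds for $T_\alpha:\ell_u\to\ell_v$, with $\psi(t)=t^{1/v-1/u}$.
\item[\textnormal{(ii)}] Let $u>v$, $1/r=1/v-1/u$ and $\alpha\in\ell_r$. Define $\tau\in(0,\alpha_1]$ by $\sum_i\log_+(\alpha_i/\tau)=k-1$. Then
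\[
e_k(T_\alpha:\ell_u\to\ell_v)\approx_p\Bigl(\sum_{i=1}^\infty\min\{\alpha_i,\tau\}^r\Bigr)^{1/r}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For $v<\infty$, (i) is a special case of Theorem \ref{thm-orlicz}. For $v=\infty$ the proof of (\ref{main2}) applies with $\varphi_{M_2}$ replaced by $1$, and (\ref{thresh}) is then immediate.

To prove (ii), put $\beta_i=\min\{\alpha_i,\tau\}$. By Theorem \ref{thm-gen} it is enough to show that $\|\beta\|_r\le\delta_k(T_\alpha)\le2\|\beta\|_r$. The sequence $a_i=\lfloor\log_+(\alpha_i/\tau)\rfloor$ satisfies $\s a\le k-1$ and $2^{-a}\alpha\le2\beta$. So the upper bound follows from H\"older's inequality, using the family $\{a\}$.

For the lower bound we use only the indices with $\alpha_i>0$. Let $\lambda_i=\beta_i^r/\|\beta\|_r^r$ and $x_i=\lambda_i^{1/u}$. Then $\sum_i\lambda_i=1$, $\|x\|_u=1$ and $(\beta_ix_i)^v=\lambda_i\|\beta\|_r^v$. We have $\lambda_i\le\lambda_1$, with equality when $\alpha_i>\beta_i$. Hence, for any $a\in\D$ with $\s a\le k-1$,
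\[
\sum_i\lambda_i\log(2^{-a_i}\alpha_i/\beta_i)\ge\lambda_1(k-1)-\lambda_1\s a\ge0 .
\]
By Jensen's inequality, $\|2^{-a}\alpha x\|_v^v=\|\beta\|_r^v\sum_i\lambda_i(2^{-a_i}\alpha_i/\beta_i)^v\ge\|\beta\|_r^v$.
\end{proof}

\begin{rem}
The choice of $\tau$ in (ii) is the reverse water-filling rule of rate distortion theory \cite[Chapter 10]{CT}. Sharp estimates for $u>v$ were obtained in \cite{Ku2} and \cite{Fi} when the quotient $\bigl(\sum_{i\ge n}\alpha_i^r\bigr)/(n\alpha_n^r)$ is bounded away from zero and bounded above, respectively.
\end{rem}

\section{Final remarks}

\begin{rem}
The minimum in (\ref{intro}) cannot be replaced by $\Lambda(k)+V(k)$, even for $T_\alpha:\ell_1\to\ell_2$. Given $l\in\N$, let $k=l2^l$, $\alpha_1=2^{k-l}$, $\alpha_2=\dots=\alpha_k=1$ and $\alpha_i=0$ for $i>k$. Then $\Lambda(k)=k^{-1/2}$ and $V(k)=\max_{n\le k}n^{-1/2}2^{-l/n}\le l^{-1/2}$. On the other hand, $\Lambda(m)\ge\alpha_{m2^{m-1}}\ge1$ for $m\le l$, and $V(k-m)\ge2^{m-k}\alpha_1\ge1$ for $m\ge l$. So $e_k(T_\alpha)$ stays bounded away from zero as $l\to\infty$, while $\Lambda(k)+V(k)\to0$.
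\end{rem}

\begin{rem}
The proofs of Theorems \ref{thm-gen} and \ref{thm-dual} apply without change to a finite index set. Let $K,L\subset\R^n$ be convex bodies which are invariant under changes of sign of the coordinates, and let $N(K,L)$ be the least number of translates of $L$ which cover $K$. In terms of polar bodies, Theorem \ref{thm-dual} reads
\[
N(L^\circ,2^{21}K^\circ)\le N(K,L)\le N(L^\circ,2^{-21}K^\circ).
\]
It is not enough to assume this invariance for one of the two bodies, since in the counterexamples of \cite{OAI} the body $L$ is a cube. We have not tried to optimise the numerical constants.
\end{rem}

\begin{rem}
After an equivalent renorming, Theorem \ref{thm-sym} applies to Lorentz sequence spaces, which are singled out in the final section of \cite{KN}. For these spaces it reduces the problem to the quantity $\sigma(m)$, which involves no covering numbers. We have evaluated $\sigma(m)$ further only for Orlicz spaces.
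\end{rem}

\end{document}
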